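\documentclass[twocolumn,nofootinbib]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Thermodynamics and causality of spinning matter in dynamical spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain a locally Lorentz invariant second law, with exactly nonnegative entropy production, for charged dissipative fluids with spin in arbitrary Riemann--Cartan spacetimes. We then ask whether such matter remains causal when it gravitates. In Einstein--Cartan theory it does not: every medium with first order equations and algebraic currents that obeys the second law has superluminal wave fronts at each stable, polarized, weakly coupled state. We compute their speed. With Yang--Mills type terms in the gravitational Lagrangian, the complete system for our fluids is causal and locally well posed.
\end{abstract}

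\maketitle

\section{Introduction}

This work starts from the formulation of irreversible thermodynamics given by Tresguerres \cite{Tres} for matter coupled to a gauge theory of the Poincar\'e$\otimes U(1)$ group. With $\Theta$ the temperature, $q$ the heat flux and $\tau_{ab}$ the spin current, his entropy equation is
\begin{equation}
\Theta\,l_u\mathfrak{s}-\underline{d}\,q=E\wedge j+R_\bot^{ab}\wedge\tau_{ab\bot}+\Gamma_\bot^{ab}(D\tau_{ab})_\bot\,.\label{old}
\end{equation}
As he points out, the last term breaks local Lorentz invariance, and the sign of the spin terms has to be assumed. The flow must also be orthogonal to a foliation, and the evolution problem is not addressed.

Much has been learned since. Covariant constitutive relations and entropy currents on backgrounds with torsion are known in a derivative expansion \cite{Hongo,GGY}, and curvature has been included semiclassically \cite{CSS}. Dissipative spin fluids with relaxation times have been constructed and tested for linear causality \cite{Biswas,Xie,Lu}. Nonlinear causality has been proved for nondissipative spin fluids in Minkowski space \cite{Abboud,Bhadury}. In these works the geometry is prescribed. Conversely, Luz and Mena \cite{LM} proved that the Einstein--Cartan equations are causal and well posed in Gevrey classes when the matter is prescribed. Eikonal studies find that background torsion affects the amplitude and polarization of gravitational waves, but not their speed \cite{Barrientos,Elizalde}. One might therefore expect causal spinning matter and Einstein--Cartan gravity to form a causal system.

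Our main result is that this expectation is false, for a thermodynamic reason. The Mathisson--Papapetrou force contains the curvature, and the source of the metric contains derivatives of the spin current. Matter and gravity are thus coupled at the highest differential order. We show that the second law and thermodynamic stability fix the sign of this coupling, and that this sign pushes gravitational wave fronts outside the light cone. On a fixed background, thermodynamic stability implies causality \cite{GAH}. For self-gravitating polarized matter it implies the opposite. To our knowledge this obstruction has not been noticed before.

Two positive results accompany it. We replace (\ref{old}) by an exact covariant law with a proved sign, for dissipative fluids that are nonlinearly causal on every background. We also exhibit gravitational Lagrangians, within the family considered in \cite{Tres}, for which these fluids and all gauge fields evolve causally together.

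Section II collects the field equations and Noether identities. In III we define the admissible media and find their response to curvature, and in IV we deduce the second law. The obstruction is proved in V, and the well posed case is treated in VI. Remarks on the scope of the results and the conclusions follow.

\section{Field equations and Noether identities}

We use the conventions of \cite{Tres}, with Latin frame indices and metric $o_{ab}={\rm diag}(-+++)$. The volume form is $\eta$, and $\eta_a={}^*\vartheta_a$, $\eta_{ab}={}^*(\vartheta_a\wedge\vartheta_b)$. We group the potentials, field strengths and matter currents as
\begin{gather}
\mathcal{A}=(A,\vartheta^a,\Gamma^{ab})\,,\qquad \mathcal{F}=(F,T^a,R^{ab})\,,\nonumber\\
\mathcal{J}=(J,\Sigma_a,\tau_{ab})\,,
\end{gather}
where $F=dA$, $T^a=d\vartheta^a+\Gamma_b{}^a\wedge\vartheta^b$ and $R^{ab}=d\Gamma^{ab}+\Gamma_c{}^b\wedge\Gamma^{ac}$. The currents of charge, energy-momentum and spin are 3-forms, with components $\mathcal{J}=\mathcal{J}^m\eta_m$. Products of triples are summed over their entries, and a dot denotes contraction of the suppressed indices. The field equations are
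\begin{equation}
\mathcal{E}:=\frac{\delta(L^{\rm gr}+L^{\rm em})}{\delta\mathcal{A}}+\mathcal{J}=0\,,\label{field}
\end{equation}
with $L^{\rm em}=-\frac12F\wedge{}^*F$. Matter is required to obey the Noether identities
\begin{gather}
dJ=0\,,\qquad D\Sigma_a=(e_a\rfloor\mathcal{F})\wedge\mathcal{J}\,,\nonumber\\
D\tau_{ab}+\vartheta_{[a}\wedge\Sigma_{b]}=0\,.\label{noether}
\end{gather}
By gauge invariance, the variational derivative in (\ref{field}) satisfies the same identities for any $\mathcal{A}$.

Let $\lambda=(\xi,\beta^a,\omega^{ab})$ consist of a scalar, a vector and an antisymmetric tensor. It generates a gauge transformation of $\mathcal{A}$, given by the covariant 1-forms
\begin{eqnarray}
\Delta&:=&\bigl(d\xi+\beta\rfloor F\,,\;\;D\beta^a+\beta\rfloor T^a-\omega_b{}^a\vartheta^b\,,\nonumber\\
&&\;\;D\omega^{ab}+\beta\rfloor R^{ab}\bigr)\,.\label{Delta}
\end{eqnarray}
The Leibniz rule and (\ref{noether}) give
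\begin{equation}
d(\lambda\cdot\mathcal{J})=\Delta\wedge\mathcal{J}\,.\label{master}
\end{equation}
For $\lambda=(0,-u^a,0)$ this is the balance of matter energy that serves as the first law in \cite{Tres}. It holds for any four-velocity $u$ and needs no foliation.

\section{Material media}

\subsection{Constitutive assumptions}

By a {\it medium} we mean a model with the following three properties. All constitutive functions are smooth and Lorentz covariant.

(a) The state $\phi$ takes values in a finite-dimensional manifold $U$ on which the Lorentz group acts. The components of $\mathcal{J}$ and of an entropy 3-form $\mathfrak{S}=\mathfrak{S}^m\eta_m$ are functions of $\phi$.

(b) The state obeys $\dim U$ equations
\begin{equation}
\mathsf{A}^m(\phi)\,D_m\phi=\mathsf{B}(\phi)R+\mathsf{I}(\phi,F,T)\,,\label{eom}
\end{equation}
where $\mathsf{B}R$ is linear in the curvature and $\mathsf{A}^mk_m$ is invertible for some covector $k$.

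(c) Whenever values of $\phi$, $D\phi$, $F$, $T$, $R$ at a point satisfy (\ref{eom}), they satisfy (\ref{noether}) and the second law $d\mathfrak{S}=\sigma\eta$ with $\sigma\ge0$.

We do not assume a Lagrangian, a divergence form, isotropy or Onsager relations.

Given a constant $\lambda_0$ whose vector part $\beta=u/\Theta$ is future timelike, put
\begin{equation}
\Phi^m(\phi):=\mathfrak{S}^m(\phi)+\lambda_0\cdot\mathcal{J}^m(\phi)\,.
\end{equation}
Primes on functions of the state will denote derivatives on $U$. Timelike and null covectors are always oriented so that $k(\beta)>0$. We call $\phi_0$ {\it stable} if, for some such $\lambda_0$,
\begin{equation}
\Phi^{m\,\prime}(\phi_0)=0\,,\qquad M(k):=-k_m\Phi^{m\,\prime\prime}(\phi_0)>0\label{stable}
\end{equation}
for all timelike $k$. We call it {\it strictly stable} if $M(k)=M^mk_m$ is also positive definite for null $k$. The first condition is the covariant Gibbs relation \cite{IS}. The second is the usual criterion that entropy be maximal for every observer \cite{HL,GAH}. The state is {\it polarized} if $\tau_{ab}(\phi_0)\neq0$.

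\subsection{Response to curvature}

At a stable state, thermodynamics determines the coupling $\mathsf{B}$. We show this with Liu's method of multipliers \cite{Liu}. The corresponding argument without curvature is known \cite{GAH2}.

Add to $d\mathfrak{S}$ the identities (\ref{noether}), with all terms moved to the left and contracted with $\lambda_0$. At fixed $\phi,F,T$, the result is $\eta$ times an affine function of $X_m:=D_m\phi$ and $R$. Its linear part is
\begin{equation}
\Phi^{m\,\prime}[X_m]-\beta^nR_{nm}\cdot\tau^m\,.\label{lin}
\end{equation}
By (c), the function is nonnegative on the affine space (\ref{eom}), so it is constant there. Hence (\ref{lin}) vanishes on the kernel of the surjective map $(X,R)\mapsto\mathsf{A}^mX_m-\mathsf{B}R$. It follows that there is a unique covector $\ell(\phi)$, smooth in $\phi$, such that
\begin{equation}
\Phi^{m\,\prime}=\ell\,\mathsf{A}^m\,,\qquad \beta^nR_{nm}\cdot\tau^m=\ell\,\mathsf{B}R\,.\label{liu}
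\end{equation}

At a stable state, the first equation gives $\ell(\phi_0)=0$. The second, being valid for all $R$, then gives
\begin{equation}
\tau^m_{ab}(\phi_0)=u^m s_{ab}\label{convective}
\end{equation}
for some $s_{ab}$. Now differentiate (\ref{liu}) at $\phi_0$ along a tangent vector $Y$, keeping $\lambda_0$ fixed:
\begin{gather}
-M^m(Y,\cdot)=\ell'[Y]\,\mathsf{A}^m\,,\nonumber\\
f[R](Y):=\beta^nR_{nm}\cdot\tau^{m\,\prime}[Y]=\ell'[Y]\,\mathsf{B}R\,.\label{force}
\end{gather}
Since $M(k)$ is invertible for timelike $k$, so is $\ell'$. At $\phi_0$, the homogeneous equation $\mathsf{A}^mX_m=\mathsf{B}R$ is therefore equivalent to
\begin{equation}
M^mX_m=-f[R]\,.\label{response}
\end{equation}

We call $\phi_0$ {\it tidally active} if $f[W]\ne0$ for some tensor $W$ with the symmetries of a Weyl tensor. Let $Y$ be generated by a boost with $\delta u=e$, where $e\perp u$. Covariance and (\ref{convective}) give $\tau^{m\,\prime}[Y]=e^ms+u^m\delta s$. In the rest frame, then,
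\begin{equation}
\Theta f[W](Y)=e^i\bigl(2W_{0i}{}^{0j}s_{0j}+W_{0i}{}^{jl}s_{jl}\bigr)\,.
\end{equation}
The electric and magnetic parts of $W$ are independent, arbitrary symmetric traceless matrices. The right-hand side can thus be made nonzero whenever $s\neq0$. So {\it every polarized stable state is tidally active}.

\section{Deduction of the second law}

We now construct dissipative media with stable polarized states. The ideal currents and the use of $\Delta$ as thermodynamic force are taken from \cite{HLR,GGY}. The quadratic entropy is that of Israel and Stewart \cite{IS}, in a general frame as in \cite{NSS}, and the generating function is the device of divergence-type theories \cite{LMR,GL}. What has to be shown is that these can be combined without truncation on an arbitrary background.

\subsection{Entropy production}

The state is $\phi=(\lambda,\zeta)$. Here $\beta=u/\Theta$, while $\Theta\xi$ and $\Theta\omega^{ab}$ are the chemical potentials of charge and spin. The dissipative currents $\zeta=\zeta^m\eta_m$ range over a Lorentz invariant subspace $Z$ of the 44-dimensional space of values of $\mathcal{J}$. The choice $Z=0$ gives an ideal fluid.

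The constitutive data are an invariant pressure $p(\lambda)$ and two covariant bilinear forms on $Z$, depending on $\lambda$. The form $\mathsf{G}$ is symmetric and positive definite. The resistivity $\rho$ has a positive definite symmetric part. With $\hat\beta:=\beta\rfloor\eta$, define
\begin{gather}
P:=p+\tfrac12\mathsf{G}(\zeta,\zeta)\,,\qquad\psi:=\mathsf{G}(\zeta,\cdot)\,,\\
\mathcal{J}^m:=\frac{\partial(P\beta^m)}{\partial\lambda}+\zeta^m\,,\label{currents}\\
\mathfrak{S}:=\bigl(P-\psi(\zeta)\bigr)\hat\beta-\lambda\cdot\mathcal{J}\,.\label{entropy}
\end{gather}
We introduce the expansion $\theta$ by $d\hat\beta=\theta\eta$. We also use the corotational derivative
\begin{equation}
\dot V^a:=\beta\rfloor DV^a-\omega_b{}^aV^b\,,
\end{equation}
extended to all tensors by the Leibniz rule. Finally, we regard $\Delta$ as a linear form on $Z$ through $\Delta\wedge\zeta=\Delta(\zeta)\,\eta$. The equations of motion are the eleven identities (\ref{noether}) together with
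\begin{equation}
\dot\psi+\theta\psi+\rho(\cdot,\zeta)=-\Delta\,.\label{relax}
\end{equation}

From (\ref{Delta}) we read off $\beta\rfloor\Delta=\dot\lambda$, since $\omega$ commutes with itself. The tetrad entry $\Delta^a$ satisfies $\Delta^a\wedge\eta_a=l_\beta\eta=\theta\eta$. Therefore (\ref{currents}) gives
\begin{equation}
\Delta\wedge(\mathcal{J}-\zeta)=\Bigl(\theta P+\frac{\partial P}{\partial\lambda}\cdot\dot\lambda\Bigr)\eta\,.
\end{equation}
Because $P$ is Lorentz invariant, the chain rule holds for the corotational derivative, so that $\beta\rfloor dP=(\partial P/\partial\lambda)\cdot\dot\lambda+\psi(\dot\zeta)$. Consequently
\begin{eqnarray}
d(P\hat\beta)&=&\Delta\wedge(\mathcal{J}-\zeta)+\psi(\dot\zeta)\,\eta\,,\\
d\bigl(\psi(\zeta)\hat\beta\bigr)&=&\bigl[\dot\psi(\zeta)+\psi(\dot\zeta)+\theta\psi(\zeta)\bigr]\eta\,.
\end{eqnarray}
Subtracting the second equation and (\ref{master}) from the first, we obtain $d\mathfrak{S}=-(\Delta+\dot\psi+\theta\psi)(\zeta)\,\eta$. By (\ref{relax}), this is the second law
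\begin{equation}
d\mathfrak{S}=\rho(\zeta,\zeta)\,\eta\,,\qquad\rho(\zeta,\zeta)\ge0\,.\label{second}
\end{equation}

In (\ref{old}), $D\tau_{ab}$ is multiplied by a component of the connection. In the derivative of (\ref{entropy}) it is multiplied by the tensor $\omega^{ab}$, which is why invariance is restored. If the first two terms of (\ref{relax}) are dropped, one gets linear laws for conduction, viscosity, spin relaxation and spin diffusion, with Onsager matrix $\rho^{-1}$.

When $Z$ is the whole space, absence of entropy production in a region forces $\zeta=0$ and hence $\Delta=0$. In that case $\lambda$ generates a symmetry of all the gauge fields.

\subsection{Hyperbolicity}

Put $\chi^m:=P\beta^m+\lambda\cdot\zeta^m$. The terms with derivatives of $\phi$ in (\ref{noether}) are $D_m(\partial\chi^m/\partial\lambda)$, and those in (\ref{relax}) are $D_m(\partial\chi^m/\partial\zeta)$. The equations thus have the form (\ref{eom}), with the symmetric matrices $\mathsf{A}^m=\chi^{m\,\prime\prime}$. We take $U$ to be the open set where $k_m\chi^{m\,\prime\prime}>0$ for all timelike and null $k$. On $U$ the system is symmetric hyperbolic and causal.

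At $\zeta=0$ the quadratic form $k_m\chi^{m\,\prime\prime}$ equals
\begin{equation}
M_0(k)(\delta\lambda,\delta\lambda)+2\,\delta\lambda\cdot\delta\zeta^mk_m+k(\beta)\,\mathsf{G}(\delta\zeta,\delta\zeta)\,,\label{hess}
\end{equation}
where $M_0(k)$ is the Hessian of $p\,k(\beta)$. Suppose that $M_0(k)>0$ for timelike and null $k$. Those with $k(u)=1$ form a compact set, so (\ref{hess}) is positive definite once $\mathsf{G}$ is large enough. This places no restriction on $\rho$.

An example is $p=8\pi e^\xi\Theta^4+c_0|\omega|^2$ with $c_0>0$, the norm being taken with $o_{ab}+2u_au_b$. At $\omega=0$ the Hessian is block diagonal, and the $\omega$ block is positive. The other block is the integral over future null momenta
\begin{equation}
\int k(q)\,(\delta\xi+\delta\beta\cdot q)^2\,e^{\xi+\beta\cdot q}\,\frac{d^3q}{q^0}>0\,.
\end{equation}
Positivity persists for small $\omega\neq0$, and these states are polarized.

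Lastly, $\mathfrak{S}^m=\chi^m-\chi^{m\,\prime}[\phi]$. For $\phi_0=(\lambda_0,0)$ this gives $\Phi^m=\chi^m-\chi^{m\,\prime}[\phi-\phi_0]$, so (\ref{stable}) holds with $M^m=\chi^{m\,\prime\prime}(\phi_0)$. We have proved:

\medskip
\noindent{\bf Result 1.} {\it The fluids (\ref{currents})--(\ref{relax}) are media. On every Riemann--Cartan--Maxwell background they obey the covariant second law (\ref{second}), and they are symmetric hyperbolic and causal throughout $U$. Every state in $U$ with $\zeta=0$ is strictly stable.}

\section{Gravity with nonpropagating torsion}

We return to an arbitrary medium and let it gravitate. Write $\Gamma=\mathring\Gamma+K$, where a ring marks Levi-Civita quantities and $K$ is the contortion. A Hilbert--Einstein term plus terms quadratic in torsion can be written, up to an exact form, as
\begin{equation}
L^{\rm gr}=\frac1{2\kappa}\bigl(\mathring R-2\Lambda+Q(K,K)\bigr)\eta\,,\qquad\kappa>0\,.\label{EC}
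\end{equation}
Here $\mathring R$ is the curvature scalar, with the sign that makes gravity attractive, and $Q$ is an invariant symmetric bilinear form. We assume that $Q$ is nondegenerate, so that spin determines torsion. This is the case in Einstein--Cartan theory \cite{Hehl}.

\subsection{Characteristic equation}

The variation $\delta\vartheta^a=\frac12h^a{}_b\vartheta^b$ with $h$ symmetric induces $\delta\mathring\Gamma_m{}^{ab}=\mathring\nabla^{[a}h^{b]}{}_m$. The gravitational equations thus say that, for all $h$ and $\delta K$,
\begin{eqnarray}
\mathring G^{mn}h_{mn}&=&-2\kappa\,h^b{}_m\mathring\nabla^a\tau^m_{ab}+\dots\,,\label{einstein}\\
Q(K,\delta K)&=&-\kappa\,\delta K_m\cdot\tau^m\,.\label{cartan}
\end{eqnarray}
Here $\mathring G^{mn}$ is the Einstein tensor, and the omitted terms are algebraic in $K,F,\phi$. Antisymmetric variations of the tetrad only reproduce the spin identity in (\ref{noether}).

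Consider a wave front with conormal $k$. The fields are piecewise smooth, $\vartheta$ and $A$ are $C^1$, and $K$ and $\phi$ are continuous. The jumps across the front have the form
\begin{gather}
[\partial_m\partial_ng]=k_mk_n\gamma\,,\qquad[D_mK]=k_mC\,,\nonumber\\
[D_m\phi]=k_mX\,.
\end{gather}
Jumps of $\partial F$ decouple from these and propagate on the light cone. With $z:=(\gamma,C)$, the curvature jumps by
\begin{equation}
[R]=k\wedge\alpha(z)\,,\qquad\alpha_m{}^{ab}(z):=k^{[a}\gamma^{b]}{}_m+C_m{}^{ab}\,.
\end{equation}
The four-parameter family $\gamma_{mn}=k_{(m}y_{n)}$, $C=0$, $X=0$ has $[R]=0$ and is pure gauge. The covector $k$ is {\it characteristic} if the equations admit any other jump. As usual \cite{VZ,BDHNR}, the system is called {\it acausal} at a state if it has a timelike characteristic covector there, that is, a spacelike wave front.

The jump of the Einstein tensor satisfies $\gamma_{mn}[\mathring G^{mn}]=2E_k(\gamma,\gamma)$, where
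\begin{eqnarray}
E_k(\gamma,\gamma)&=&-\tfrac14k^2\bigl(\gamma_{mn}\gamma^{mn}-({\rm tr}\gamma)^2\bigr)\nonumber\\
&&+\tfrac12(\gamma k)^2-\tfrac12(k\gamma k)\,{\rm tr}\gamma\,.\label{Ek}
\end{eqnarray}
The linearized Einstein operator is symmetric, so the corresponding bilinear identity holds as well. Put $q^0_k:=E_k\oplus Q$ and $f_k(z):=f[k\wedge\alpha(z)]$.

At a stable state, take the jumps of (\ref{einstein}), of the derivative of (\ref{cartan}) and of (\ref{eom}), the last in the form (\ref{response}). This gives
\begin{gather}
q^0_k(z,\tilde z)+\kappa\,\alpha_m(\tilde z)\cdot\tau^{m\,\prime}[X]=0\quad\text{for all }\tilde z\,,\label{jump1}\\
M(k)X=-f_k(z)\,.\label{jump2}
\end{gather}
Every solution of (\ref{jump2}) is a difference of two pointwise solutions of (\ref{eom}). By (c), it satisfies the jump of the spin identity, $k_m\tau^{m\,\prime}[X]=0$. Definition (\ref{force}) then yields
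\begin{equation}
f_k(\tilde z)(X)=k(\beta)\,\alpha_m(\tilde z)\cdot\tau^{m\,\prime}[X]\,.
\end{equation}
Thus the same map $f_k$ describes both the action of gravity on matter and the reaction of matter on gravity.

For timelike $k$ we can solve (\ref{jump2}) for $X$. Equation (\ref{jump1}) then says that $z$ lies in the kernel of the symmetric form
\begin{gather}
q_k:=q^0_k-\kappa\,\Pi_k\,,\label{qk}\\
\Pi_k(z,\tilde z):=\frac{M(k)^{-1}\bigl(f_k(z),f_k(\tilde z)\bigr)}{k(\beta)}\,.\label{Pi}
\end{gather}
So $k$ is characteristic exactly when $\dim\ker q_k>4$. Notice that stability makes $\Pi_k$ positive semidefinite.

\subsection{Existence of spacelike fronts}

Call the maximal dimension of a subspace on which a form is negative definite its {\it index}, and let $\nu$ be one plus the index of $Q$. In Appendix A we verify three facts.
\begin{itemize}
\item For timelike $k$, the form $q^0_k$ has index $\nu$ and its kernel is pure gauge.
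\item For null $k$, the index is still $\nu$, and the kernel gains the two transverse traceless (TT) polarizations.
\item As $k$ runs over the null cone, the curvatures $k\wedge\alpha$ of the TT polarizations span the Weyl tensors.
\end{itemize}

We call a stable state {\it weakly coupled} if $q_k$ and $q^0_k$ have the same signature at the single covector $k_m=-u_m$. This holds whenever $\kappa\Pi_{-u}$ is small enough, and so at any given state for small $\kappa$.

Let $\phi_0$ be weakly coupled and tidally active, and suppose that no timelike $k$ is characteristic. Then $q_k$ is continuous and of constant rank on the connected timelike cone. Its index is therefore constant, and it equals $\nu$ by weak coupling.

By tidal activity, there are a null $k_*$ and a TT polarization $z_*$ with $f_{k_*}(z_*)\ne0$. Choose a subspace $V_-$ of dimension $\nu$ on which $q^0_{k_*}$ is negative definite, and put $V=V_-\oplus\mathbb{R}z_*$. For timelike $k$ near $k_*$, the positive matrices $k(\beta)M(k)$ are bounded above. Hence, for a fixed Euclidean norm and some $\epsilon>0$,
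\begin{equation}
q_k(z,z)\le q^0_k(z,z)-\epsilon\,|f_k(z)|^2\,.\label{bound}
\end{equation}

The right-hand side is continuous in $k$ up to and including $k_*$. Evaluate it at $k_*$ on $z=z_-+tz_*$. Since $z_*\in\ker q^0_{k_*}$, it equals
\begin{equation}
q^0_{k_*}(z_-,z_-)-\epsilon\,|f_{k_*}(z_-)+tf_{k_*}(z_*)|^2\,.
\end{equation}
This is negative if $z_-\neq0$, and also if $z_-=0$ and $t\ne0$. It is thus negative definite on $V$, and remains so for $k$ near $k_*$. By (\ref{bound}), $q_k$ has index at least $\nu+1$ for some timelike $k$, which is a contradiction. Together with Section III, this proves our main result.

\medskip
\noindent{\bf Result 2.} {\it Let any medium be coupled to Einstein--Cartan gravity, or to any Lagrangian (\ref{EC}) with nondegenerate $Q$. The system is acausal at every stable, weakly coupled state that is tidally active. In particular, it is acausal at every stable, weakly coupled state with nonzero spin.}
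\medskip

The proof allows the waves of the medium itself to travel at the speed of light.

For the fluids of Section IV there are two cases worth noting. If $Z$ has no spin components, then $\tau^m=\beta^m\partial P/\partial\omega$, and $f[R]$ is linear in $s$. For {\it every} $\kappa>0$, the states with $\zeta=0$ and small $\omega\neq0$ are then weakly coupled and acausal. Such states lie arbitrarily close to any unpolarized equilibrium $\omega=0$, $\zeta=0$ in $U$. If instead $Z$ contains all spin components, then $\tau'$ is surjective, and even the unpolarized equilibria are tidally active.

\subsection{Speed of the fronts}

Assume now that $\phi_0$ is strictly stable. Write $k_m=-u_m-vn_m$, with $n$ a unit vector orthogonal to $u$ and $0\le v\le1$. The front has speed $c=1/v$ in the rest frame, and $\Pi_k$ is smooth on this compact set of covectors.

Fix the gauge by $\gamma_{mn}u^n=0$. Split $z$ into its part $z_1$, which is TT with respect to $n$, and a remainder $z_2$. By (\ref{Ek}), $q^0_k$ is block diagonal. Its first block is $\frac14(1-v^2)\gamma_{mn}\gamma^{mn}$. By Appendix A, its second block is nondegenerate for all $v\in[0,1]$.

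For small $\kappa$ the second block $q_{22}$ of $q_k$ is therefore invertible, and we can eliminate $z_2$. Write $f_k=(f_1,f_2)$ and $N_0=(k(\beta)M(k))^{-1}$. What remains is the $2\times2$ matrix
\begin{gather}
\mathsf{S}(v)=\tfrac14(1-v^2)\,\mathbf{1}-\kappa f_1^TNf_1\,,\\
N=N_0+\kappa N_0f_2\,q_{22}^{-1}f_2^TN_0\,.
\end{gather}
For small $\kappa$, uniformly in $n$, we have $N>0$, $\mathsf{S}>0$ for $v\le\frac12$, and $d\mathsf{S}/dv<0$ for $v\ge\frac12$. Also $\mathsf{S}(1)\le0$, with the same rank as $f_1$ at $v=1$.

Each ordered eigenvalue of $\mathsf{S}$ therefore vanishes exactly once in $(\frac12,1]$. The number of zeros with $v<1$ equals that rank. At a zero, $1-v=O(\kappa)$, so we may replace $f_1^TNf_1$ by its value at $v=1$, $\kappa=0$, with an error $O(\kappa)$. This gives the speeds, together with a converse of Result 2.

\medskip
\noindent{\bf Result 3.} {\it Fix a strictly stable state. Let $\pi_1,\pi_2\ge0$ be the eigenvalues of $\Pi_k$ on TT polarizations at $k=-u-n$, relative to $\gamma_{mn}\gamma^{mn}$. For small $\kappa$ there is one superluminal front in the direction $n$ for each nonzero $\pi_i$, with speed}
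\begin{equation}
c_i^2=1+4\kappa\,\pi_i+O(\kappa^2)\,,\label{speed}
\end{equation}
{\it and there is no other. Hence, for small $\kappa$, the system is acausal if and only if the state is tidally active.}
\medskip

Let us evaluate (\ref{speed}) for the ideal fluid, $Z=0$. For TT $\gamma$ we have $u^m\alpha_m=0$, and (\ref{force}) reduces to
\begin{equation}
f_k(z)(\delta\lambda)=\gamma_{mb}\,y^b\,\delta\beta^m\,,\qquad y_b:=k^as_{ab}\,.
\end{equation}
At $\omega=0$ one has $\partial p/\partial\beta^a=w\Theta^2\beta_a$, where $w=\varepsilon+p$ is the enthalpy density. The components of $\delta\beta$ orthogonal to $u$ and $n$ then decouple in $M(k)$, and $k(\beta)M(k)$ equals $w$ times the identity on them.

The square of a symmetric traceless $2\times2$ matrix $\gamma$ is $\frac12\gamma_{mn}\gamma^{mn}$ times the identity. Both eigenvalues are therefore $\pi_i=y^2/2w+O(|\omega|^3)$. The usual spin density is $S^{ab}=2s^{ab}$. If it is spatial, with axial vector $\mathbf{S}$, we arrive at
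\begin{equation}
c^2=1+\frac{\kappa\,|\mathbf{S}\times\mathbf{n}|^2}{2(\varepsilon+p)}+O(\kappa|\omega|^3)+O(\kappa^2)\label{ideal}
\end{equation}
for both polarizations. Appendix B checks the sign and the coefficient directly.

\section{Gravity with propagating torsion}

The obstruction arises because the derivative of the spin current acts as a source in (\ref{einstein}). It disappears if the connection has a suitable wave equation of its own. Consider\footnote{With our definition of $R^{ab}$, the form $R^{ab}\wedge\eta_{ab}$ is minus the usual curvature scalar times $\eta$. The coefficient of this term plays no role in the present section.}
\begin{eqnarray}
L^{\rm gr}&=&-\frac1{2\kappa}R^{ab}\wedge\eta_{ab}-\frac\Lambda\kappa\,\eta\nonumber\\
&&-\frac{c_T}2\,T^a\wedge{}^*T_a-\frac{c_R}2\,R^{ab}\wedge{}^*R_{ab}\,,\label{YM}
\end{eqnarray}
with $c_Tc_R\ne0$, coupled to Maxwell's field and to a fluid of Section IV. The vacuum Cauchy problem of Poincar\'e gauge theory was studied by Dimakis \cite{Dimakis}. We use the standard method of hyperbolic reduction and include the matter.

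Take coordinates $(t,x^i)$ on $\mathbb{R}\times\mathbb{T}^3$. The data at $t=0$ are $\mathcal{A}_\mu\in H^{r+1}$ and $\mathcal{F}_{ti},\phi\in H^r$, with $r>7/2$. We require that the tetrad be invertible, that $dt$ and $\partial_t$ be timelike with $dt(\beta)>0$, and that $\phi$ take values in $U$.

The constraints say that the pullback of $\mathcal{E}$ to the slice vanishes, that is, $\mathcal{E}^t=0$. They involve only the data. Locally they can be solved for any smooth $\mathcal{A}_\mu$ and $\phi$. Indeed, the components ${}^*\mathcal{F}_{ij}$ may replace $\mathcal{F}_{ti}$ as data, and the constraints are then ordinary differential equations in $x^1$ for ${}^*\mathcal{F}_{23}$.

Let $\mathsf{c}={\rm diag}(1,c_T,c_R)$. After moving indices with the metrics, all three field equations have the form
\begin{equation}
\mathsf{c}^{-1}\mathcal{E}_\mu=g^{\rho\sigma}\bigl(\partial_\rho\partial_\sigma\mathcal{A}_\mu-\partial_\mu\partial_\rho\mathcal{A}_\sigma\bigr)+\dots
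\end{equation}
The omitted terms are smooth functions of $\mathcal{A}$, $\partial\mathcal{A}$ and $\phi$. In particular, neither the variation of the Hodge dual nor the first line of (\ref{YM}) produces second derivatives. Put $\mathcal{C}:=g^{\rho\sigma}\partial_\rho\mathcal{A}_\sigma$, and replace (\ref{field}) by
\begin{equation}
\mathcal{E}_\mu=-\mathsf{c}\,\partial_\mu\mathcal{C}\,.\label{reduced}
\end{equation}
These are wave equations with the diagonal principal part $g^{\rho\sigma}\partial_\rho\partial_\sigma\mathcal{A}_\mu$. We fix the initial value of $\partial_t\mathcal{A}_t$ by $\mathcal{C}=0$.

In the fluid equations, the field strengths are now undifferentiated functions of $\mathcal{A}$ and $\partial\mathcal{A}$. The usual first order form of (\ref{reduced}) and the fluid equations therefore make up a symmetric hyperbolic system for $(\mathcal{A},\partial\mathcal{A},\phi)$. Its principal matrix is block diagonal and is positive on all timelike covectors.

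For data in $H^r$ with $r>5/2$, such a system has a unique solution in $C^0H^r\cap C^1H^{r-1}$ on a short time interval, depending continuously on the data \cite{Kato,Taylor}. Positivity on timelike covectors gives the local energy estimate on the domains of dependence of $g$.

It remains to recover (\ref{field}). Both terms of $\mathcal{E}$ obey (\ref{noether}), the first identically and the second by the fluid equations. Inserting (\ref{reduced}) in these identities gives a linear homogeneous system of wave equations for $\mathcal{C}$, which is of class $C^2$ because $r>7/2$. Initially $\mathcal{C}=0$, and the constraints give $g^{t\mu}\partial_\mu\mathcal{C}=0$. Hence $\mathcal{C}=0$ and $\mathcal{E}=0$ on the domain of dependence of any open set where the constraints hold.

Conversely, every smooth solution can be brought into this gauge near the slice. In coordinates $y^\mu$ one has $\mathcal{C}={\rm div}\mathcal{A}-(\Box_gy^\mu)\mathcal{A}_\mu$, where div is the Riemannian divergence of each 1-form. With $V:=({\rm div}\,\vartheta^a)e_a$, the condition $\mathcal{C}=0$ is equivalent to
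\begin{gather}
{\rm div}\,\Gamma^{ab}=V\rfloor\Gamma^{ab}\,,\qquad{\rm div}A=V\rfloor A\,,\nonumber\\
\Box_gy^\mu=V\rfloor dy^\mu\,.
\end{gather}
The first is a semilinear wave equation for a local Lorentz transformation. Once it is solved, the others are linear wave equations for a $U(1)$ phase and for the coordinates. We give all three the Cauchy data of the identity transformation, which leaves our initial data unchanged. Uniqueness for the reduced system then applies.

\medskip
\noindent{\bf Result 4.} {\it For the Lagrangians (\ref{YM}) and the fluids of Section IV, data as above that satisfy the constraints have a local development. It depends continuously on the data, propagates within the light cones of $g$, and obeys the first law (\ref{master}) and the second law (\ref{second}). Smooth developments are unique near the initial slice, up to coordinate, Lorentz and $U(1)$ transformations.}

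\section{Final remarks}

\subsection{General relativity}

Torsion is not the cause of the acausality. Set $K=0$ and discard (\ref{cartan}). This gives general relativity with the Belinfante tensor as its source. Section V goes through with $C$ omitted and $\nu=1$, so Results 2 and 3 hold there too.

In that setting one may prefer to impose (c) only on torsion-free backgrounds. Equation (\ref{response}) then holds for Riemann tensors, which is all that the criterion of tidal activity needs. In place of (\ref{convective}), we retain $u^nW_{nm}\cdot\tau^m=0$ for all $W$. Differentiating this along a boost gives
\begin{equation}
\Theta f[W](Y)=-e^nW_{nm}\cdot\tau^m\,.
\end{equation}
The state is thus tidally active as soon as some Weyl tensor exerts a nonzero Mathisson--Papapetrou force on it. A totally antisymmetric spin current, such as that of the Dirac field, feels no such force.

\subsection{Scope of the results}

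The effect is very small. For fully polarized neutrons at nuclear density, the leading term of (\ref{ideal}) is about $3\times10^{-41}$. Moreover, wave fronts probe frequencies at which a fluid description of real matter fails. Result 2 therefore does not predict observable superluminal signals. It shows that the exact causality achieved for spin fluids on fixed backgrounds cannot survive the coupling to (\ref{EC}) within the class (a)--(c).

That class excludes currents which depend on gradients of the state or explicitly on the field strengths. Among these are the bound currents of polarization and magnetization considered in \cite{Tres}, and the Weyssenhoff fluid in its usual form, whose momentum contains the acceleration. We make no claim about such models, or about states that are not weakly coupled. Result 4 is local in time. The kinetic terms in (\ref{YM}) are indefinite, and we do not claim positivity of the energy.

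\section{Conclusions}

For the fluids constructed here, the second law in Poincar\'e$\otimes U(1)$ gauge theory is exact and covariant, with nonzero spin and arbitrary vorticity. Whether it is compatible with causality depends on the gravitational Lagrangian. In Einstein--Cartan theory and in general relativity, the second law and stability force superluminal fronts in every weakly coupled polarized medium of the class (a)--(c). With the Yang--Mills type Lagrangians (\ref{YM}), the same fluids have a causal and well posed evolution together with gravity and electromagnetism.

\appendix

\section{Signature of the Einstein symbol}

Substitution in the bilinear form associated with (\ref{Ek}) shows that the tensors $k_{(m}y_{n)}$ lie in its kernel for every $k$.

For timelike $k$, the tensors that are spatial in the rest frame of $k$ form a complement to these. On that complement
\begin{equation}
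E_k=\tfrac14|k^2|\,\bigl(\gamma_{ij}\gamma_{ij}-(\gamma_{ii})^2\bigr)\,.
\end{equation}
This is positive on the five traceless directions and negative on the trace. The index is one, and the kernel is pure gauge.

For null $k$, choose a null frame $(k,l,e_A)$ with $k\cdot l=-1$ and $A=1,2$. Then
\begin{gather}
(\gamma k)^2=\gamma_{kA}\gamma_{kA}-2\gamma_{kk}\gamma_{kl}\,,\nonumber\\
{\rm tr}\gamma=\gamma_{AA}-2\gamma_{kl}\,,
\end{gather}
so that
\begin{equation}
E_k=\tfrac12\bigl(\gamma_{kA}\gamma_{kA}-\gamma_{kk}\gamma_{AA}\bigr)\,.
\end{equation}
This has three positive directions and one negative direction. The index is again one. The six-dimensional kernel is spanned by the gauge directions and the traceless $\gamma_{AB}$.

For the latter, the curvature jump is
\begin{equation}
(k\wedge\alpha)_{nm}{}^{ab}=k_nk^{[a}\gamma^{b]}{}_m-k_mk^{[a}\gamma^{b]}{}_n\,.
\end{equation}
It is nonzero and traceless, and it has the Riemann symmetries. The span of all such tensors is Lorentz invariant. Since the Weyl tensors form an irreducible real representation, this span contains all of them.

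\section{Direct check of the front speed}

The leading term of (\ref{ideal}) can be recovered from the pole-dipole equations \cite{Papapetrou}. Take spin density $S^{yz}=S$ and a TT wave $h_{AB}(t,z)$, with $A,B\in\{x,y\}$, and keep only the highest derivatives. The Mathisson--Papapetrou force gives
\begin{equation}
w\,\partial_t\delta u_A=\tfrac12S\,\partial_t\partial_zh_{Ay}\,,
\end{equation}
so that $\delta u_A=(S/2w)\,\partial_zh_{Ay}$. The dipole stress $-\partial_a(S^{a(m}u^{n)})$ then has the TT part $(S^2/4w)\,\partial_z^2h_{AB}$. To first order in $\kappa$, Einstein's equation becomes
\begin{equation}
\partial_t^2h_{AB}=\Bigl(1+\frac{\kappa S^2}{2w}\Bigr)\partial_z^2h_{AB}\,,
\end{equation}
in agreement with (\ref{ideal}).

\end{document}
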